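\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cluster}{{\tt Cluster}}

\title{A Short Proof for Clustering with Spectral Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Kannan showed that if all but $\eps n$ of $n$ data points satisfy a
deterministic ``proximity condition'', then the $k$-means algorithm, seeded
with the help of SVD, misclassifies only $O(k^2\eps n)$ points. We give a
short proof of this theorem. Its main idea is that the algorithm never
increases its cost, and that this fact alone keeps every iterate close to the
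true centers. Two one-step estimates then show that the number of
misclassified points decreases geometrically towards a limit of about
$\eps n$. The proof also gives more than the original statement: with a
proximity margin smaller by a factor of $\sqrt k$, at most $(1+1/k)\eps n$
points are misclassified after $O(\log n)$ iterations. For the original
margin, an elementary greedy rule can replace the constant factor $k$-means
approximation used for seeding, and the proof then needs only basic linear
algebra.
\end{abstract}

\section{Introduction}

The $k$-means algorithm of Lloyd~\cite{Llo82} can fail badly on general
inputs. Kumar and Kannan~\cite{KK10} found a deterministic condition under
which it succeeds, and used it to unify many results on learning mixtures of
distributions. Informally, their theorem says:
\begin{quote}
``If almost every point is nearer to its own center than to any other by a
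margin of $\Omega(k)$ standard deviations, measured along the line through the
two centers, then SVD followed by $k$-means classifies almost every point
correctly.''
\end{quote}
The reason to expect this is that accurate centers misclassify few points, and
a partition with few misclassified points has accurate means. The difficulty
lies in the second statement, because a handful of points from a distant
cluster can drag a mean far away. The original proof therefore locates the
misclassified points geometrically, for each pair of clusters, and shows by
induction that the centers never leave the region where this geometry is
valid.

We avoid this work by means of the following observation
(Lemma~\ref{lem:cost}), in which the ``truth'' is the matrix of true centers:
\begin{quote}
``A solution of smaller cost cannot be much farther from the truth.''
\end{quote}
The cost never goes up during the algorithm, so one application of this
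statement controls all the iterates. It bounds the error of each center, and it
also bounds the total pull of the misclassified points. The same statement
analyzes the SVD step. What remains is a linear recurrence for a single
integer, the number of misclassified points.

\section{Preliminaries and the Main Theorem}

We write $|v|$ for the length of a vector, and $\|M\|$ and $\|M\|_F$ for the
spectral and Frobenius norms of a matrix. The data points are the rows
$A_1,\ldots,A_n$ of an $n\times d$ matrix $A$. Their indices are split into
$k\ge2$ unknown nonempty clusters $T_1,\ldots,T_k$, with sizes $n_r$ and
distinct means $\mu_r$. Replacing each row of $A$ by the mean of its cluster
gives a matrix $C$. For a parameter $K$, put
$$\Delta_{rs}=\left(\frac{K}{\sqrt{n_r}}+\frac{K}{\sqrt{n_s}}\right)\|A-C\|.$$
In~\cite{KK10}, $K=ck$ for a large constant $c$.

\begin{defn}[\cite{KK10}]
A point $A_i$ with $i\in T_r$ is \emph{good}, or satisfies the \emph{proximity
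condition}, if for each $s\ne r$ its projection $p$ on the line through
$\mu_r$ and $\mu_s$ obeys $|p-\mu_s|-|p-\mu_r|\ge\Delta_{rs}$. The set of good
points is denoted by $G$.
\end{defn}

As in~\cite{KK10}, the means are understood to be separated:
\begin{equation}\label{eq:sep}
|\mu_r-\mu_s|\ge\Delta_{rs}\qquad\mbox{for all }r\ne s.
\end{equation}
This is automatic if every cluster has a good point, and in particular if all
points are good. Kumar and Kannan record~(\ref{eq:sep}) as a consequence of
proximity just before their theorem, and their proof uses it for all pairs. We
list it explicitly because the theorem would be false if clusters without good
points were allowed to violate it (Section~\ref{sec:sep}).

The number of points \emph{misclassified} by a partition $S_1,\ldots,S_k$ is
the minimum of $\sum_r|T_r\setminus S_r|$ over all numberings of its parts.
The algorithm \cluster\ of~\cite{KK10} is recalled in Figure~\ref{fig:alg}.
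Its first step calls an $\alpha$-approximation for the $k$-means problem, i.e.,
a procedure that finds $k$ centers whose cost (the sum of squared distances
from the points to their nearest centers) is at most $\alpha\ge1$ times the
optimum.

\begin{theorem}\label{thm:main}
Let $K\ge12(2+\sqrt\alpha)\sqrt k$, and suppose that (\ref{eq:sep}) holds and
$|G|\ge(1-\eps)n$. Then in every iteration $\ell\ge2+\log_2n$, algorithm
\cluster\ misclassifies at most $(1+1/k)\eps n$ points. For $\eps=0$ it
recovers the clustering exactly.
\end{theorem}

A constant $\alpha$ is achievable in polynomial time for arbitrary $k$ and $d$
(see, e.g.,~\cite{ANSW20}), so $K=O(\sqrt k)$ suffices. The main theorem
of~\cite{KK10} (Theorem~2.2 there) takes $K=ck$ and allows $O(k^2\eps n)$
errors, and hence follows. In Section~\ref{sec:seed} we obtain that theorem
without citing any approximation algorithm. Like~\cite{KK10}, we regard the SVD
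as an exact polynomial time operation.

\section{Previous Work}

The algorithm, and the plan of alternating between the error of the centers
and the number of misclassified points, are due to Kumar and
Kannan~\cite{KK10}. Their proof has a base case, two estimates for means of
subsets of a cluster, and a two-part geometric theorem on the number and the
mean of the points sent from one cluster to another. An induction step then
cuts each computed cluster into about $2k$ pieces and adds up their
contributions.

The closest work to ours is by Awasthi and Sheffet~\cite{AS12}, who simplified
much of this analysis. They weakened the separation by a factor of $\sqrt k$
and the margin by a factor of $k$, and they count misclassified points using a
four-dimensional projection. With an additional trimming step in the algorithm,
they misclassify $(\eps+O(c^{-4}))n$ points, where $c$ is the constant in the
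separation. Because of the additive term, this does not give $O(k^2\eps n)$ for
small $\eps$. For exact recovery at $\eps=0$ they refer back to the convergence
proof of~\cite{KK10}. Their margin is smaller than ours by a factor of
$\sqrt k$, and we do not recover that improvement. Li et al.~\cite{LLL17}
proved exact recovery under a condition weaker than that of~\cite{KK10} by
building a dual certificate for a semidefinite relaxation; there all points
must be good.

For sub-Gaussian and Gaussian mixtures, Lu and Zhou~\cite{LZ16} and Gao and
Zhang~\cite{GZ19} proved that the error of Lloyd's algorithm contracts
geometrically. The shape of our final recurrence comes from this line of work.
So does the device, used in Lemma~\ref{lem:assign}, of isolating the inner
product of the noise with the errors of the centers.

The bound $\|\hat A-C\|_F^2\le8k\|A-C\|^2$ for the best rank $k$ approximation
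$\hat A$ is due to McSherry~\cite{McS01}. Its combination with approximate
$k$-means appears in Kannan and Vempala~\cite{KV09} and in Mitra~\cite{Mit08}.
For the seeding step, Mitra also bounds the pull of the misclassified points by
Cauchy--Schwarz against a Frobenius norm, as we do for all iterations in
Lemma~\ref{lem:means}. The computation in Lemma~\ref{lem:cost} is a version of
the standard ``basic inequality'' of least squares, and the monotonicity of
Lloyd's algorithm is classical. We have not seen these two facts used to
replace the induction in the proofs above.

\section{Our Contributions}

Our main contribution is the proof in Section~\ref{sec:proof}. It saves work in
three places.
\begin{itemize}
\item \emph{There is no invariant to maintain.} A single Frobenius norm bound
holds for all iterates (Corollary~\ref{cor:close}), and it is proved without
using proximity or separation.
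\item \emph{The averaging step needs no geometry.} Given that bound, the step
is handled by the triangle and Cauchy--Schwarz inequalities
(Lemma~\ref{lem:means}). We do not split a computed cluster according to the
origin or goodness of its points, and we need no lower bound on its size.
\item \emph{There is no sum over pairs of clusters.} Every misclassified good
point has a large component along one of just $k$ vectors
(Lemma~\ref{lem:assign}).
\end{itemize}
The improvement from $O(k^2\eps n)$ to $(1+1/k)\eps n$ and the bound on the
number of iterations come out of the same argument.
Sections~\ref{sec:seed} and~\ref{sec:sep} are not needed for
Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item ({\bf Seeding}) Use the SVD to find a matrix $\hat A$ of rank at most $k$
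that minimizes $\|A-\hat A\|_F$. Get $k$ centers by running an
$\alpha$-approximation for $k$-means on the rows of $\hat A$.
\item In iteration $\ell=1,2,\ldots$:
\begin{itemize}
\item[(i)] Form a partition $S_1,\ldots,S_k$ by sending each $A_i$ to a nearest
center, with ties broken arbitrarily.
\item[(ii)] Move each center to the mean of its part. A center whose part is
empty stays in place.
\end{itemize}
\end{enumerate}
\end{minipage}}
\caption{Algorithm \cluster\ of Kumar and Kannan.}\label{fig:alg}
\end{figure}

If $A=C$, the seeding has cost zero and returns the true means, so every
iteration is correct. Otherwise, scale the data so that $X=A-C$ has spectral
norm $1$. Then for all $v\in\mathbb R^d$ and $z\in\mathbb R^n$,
\begin{equation}\label{eq:norm}
\sum_i(X_i\cdot v)^2\le|v|^2\qquad\mbox{and}\qquad
\Big|\sum_iz_iX_i\Big|\le|z|.
\end{equation}

\noindent{\bf Notation:}
\begin{itemize}
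\item $R=K/4$. Thus $R\ge3(2+\sqrt\alpha)\sqrt k$ and
$\Delta_{rs}=4R(1/\sqrt{n_r}+1/\sqrt{n_s})$.
\item $N^\ell$ is the matrix whose $i$th row is the center of the part
containing $i$ at the end of iteration $\ell$. The $i$th row of $N^0$ is the
seed center nearest to $\hat A_i$. Like $C$, these matrices have rank at most
$k$.
\item $m_\ell$ is the number of points misclassified in iteration $\ell$, and
$b=n-|G|\le\eps n$.
\end{itemize}

We begin with the observation from the introduction.

\begin{lemma}\label{lem:cost}
If $M$ and $N$ have rank at most $k$ and $\|A-N\|_F\le\|A-M\|_F$, then
$$\|N-C\|_F\le\|M-C\|_F+3\sqrt k.$$
\end{lemma}

\begin{proof}
Let $x=\|N-C\|_F$ and $y=\|M-C\|_F$. Let $P$ be the orthogonal projection on
the row space of $N-M$, which has dimension at most $2k$.
Summing~(\ref{eq:norm}) over an orthonormal basis of this space gives
$\|XP\|_F^2\le2k$. Expanding $\|X-(N-C)\|_F^2\le\|X-(M-C)\|_F^2$, we get
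$$x^2-y^2\le2\langle X,N-M\rangle=2\langle XP,N-M\rangle
\le2\sqrt{2k}\,\|N-M\|_F\le3\sqrt k\,(x+y),$$
where $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Hence
$x-y\le3\sqrt k$.
\end{proof}

\begin{corollary}\label{cor:close}
For every $\ell\ge0$, we have $\|N^\ell-C\|_F\le R$.
\end{corollary}

\begin{proof}
The lemma with $N=\hat A$ and $M=C$ gives $\|\hat A-C\|_F\le3\sqrt k$. The true
means are a feasible solution of the $k$-means problem on $\hat A$, so
$\|\hat A-N^0\|_F\le\sqrt\alpha\,\|\hat A-C\|_F$. Therefore
$\|N^0-C\|_F\le3(1+\sqrt\alpha)\sqrt k$. Neither step (i) nor step (ii)
increases the sum of squared distances from the points to their centers, so
$\|A-N^\ell\|_F\le\|A-N^0\|_F$. Now apply the lemma with $N=N^\ell$ and
$M=N^0$.
\end{proof}

Fix an iteration $\ell\ge1$, and let $\delta_r$ be the distance from $\mu_r$ to
the nearest center at the end of it. Put $Y=N^\ell-C$. Every row $Y_i$ with
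$i\in T_r$ has length at least $\delta_r$, so the corollary gives
$n_r\delta_r^2\le R^2$. In particular,
\begin{equation}\label{eq:near}
\delta_r+\delta_s\le\Delta_{rs}/4\qquad\mbox{for all }r\ne s.
\end{equation}
The next lemma says that few errors give accurate centers.

\begin{lemma}\label{lem:means}
$\displaystyle\sum_rn_r^2\delta_r^2\le8R^2m_\ell$.
\end{lemma}

\begin{proof}
Number the parts of iteration $\ell$ so that
$\sum_r|T_r\setminus S_r|=m_\ell$, and let $W_r$ be the symmetric difference of
$S_r$ and $T_r$. Then $\sum_r|W_r|=2m_\ell$. Deviations from a mean sum to
zero, so $\sum_{i\in S_r}(X_i-Y_i)=\sum_{i\in S_r}(A_i-N^\ell_i)=0$ and
$\sum_{i\in T_r}X_i=0$. By~(\ref{eq:norm}),
$$\Big|\sum_{i\in S_r}Y_i\Big|
=\Big|\sum_{i\in S_r}X_i-\sum_{i\in T_r}X_i\Big|\le\sqrt{|W_r|}.$$
The rows $Y_i$ with $i\in S_r\cap T_r$ are all equal. Hence
$$n_r\delta_r\le\sum_{i\in T_r}|Y_i|
=\Big|\sum_{i\in S_r\cap T_r}Y_i\Big|+\sum_{i\in T_r\setminus S_r}|Y_i|
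\le\Big|\sum_{i\in S_r}Y_i\Big|+\sum_{i\in W_r}|Y_i|
\le(1+R)\sqrt{|W_r|},$$
where the last step uses Cauchy--Schwarz and $\|Y\|_F\le R$. Square, sum over
$r$, and use $1+R\le2R$.
\end{proof}

Conversely, accurate centers give few errors in the next iteration. Only here
do we use proximity and separation.

\begin{lemma}\label{lem:assign}
$\displaystyle m_{\ell+1}\le b+\frac1{16R^4}\sum_rn_r^2\delta_r^2$.
\end{lemma}

\begin{proof}
By~(\ref{eq:sep}) and~(\ref{eq:near}), no center is nearest to two different
true means. So the $k$ centers can be listed as $\nu_r=\mu_r+e_r$ with
$|e_r|=\delta_r$.

Suppose that iteration $\ell+1$ sends a good point $A_i$, $i\in T_r$, to
$\nu_s$ with $s\ne r$. Let $D=|\mu_r-\mu_s|$, and consider
$$f(x)=\big(|x-\mu_s|^2-|x-\mu_r|^2\big)-\big(|x-\nu_s|^2-|x-\nu_r|^2\big).$$
This is an affine function with gradient $2(e_s-e_r)$. At $x=A_i$ the second
bracket is at most $0$. The first bracket has the same value at $A_i$ as at its
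projection $p$ on the line through $\mu_r$ and $\mu_s$. So proximity gives
$$f(A_i)\ge\big(|p-\mu_s|-|p-\mu_r|\big)\big(|p-\mu_s|+|p-\mu_r|\big)
\ge\Delta_{rs}D.$$
On the other hand, since $\delta_r+\delta_s\le\Delta_{rs}/4\le D$,
$$f(\mu_r)\le D^2-(D-\delta_s)^2+\delta_r^2\le2D(\delta_r+\delta_s)
\le\Delta_{rs}D/2.$$
As $A_i-\mu_r=X_i$, subtracting gives
$$X_i\cdot(e_s-e_r)\ge\frac{\Delta_{rs}D}{4}\ge\frac{\Delta_{rs}^2}{4}
\ge\frac{4R^2}{n_r}+\frac{4R^2}{n_s}.$$
Thus $|X_i\cdot e_t|\ge4R^2/n_t$ for $t=r$ or $t=s$. For each fixed $t$,
(\ref{eq:norm}) shows that at most $n_t^2\delta_t^2/(16R^4)$ of the $n$ indices
$i$ satisfy this inequality. Sum over $t$, and add the $b$ points that are not
good.
\end{proof}

We can now prove Theorem~\ref{thm:main}. By Lemmas~\ref{lem:means}
and~\ref{lem:assign}, for all $\ell\ge1$,
$$m_{\ell+1}\le b+\frac{m_\ell}{2R^2}\le b+\frac{m_\ell}{k+1}.$$
So the excess $x_\ell=m_\ell-(1+1/k)b$ satisfies $x_{\ell+1}\le x_\ell/(k+1)$.
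Since $x_1\le n$, we have $x_\ell\le1/(k+1)$ whenever $\ell\ge2+\log_2n$. But
$kx_\ell$ is an integer, so $x_\ell\le0$. This means that
$m_\ell\le(1+1/k)\eps n$. \qed

\medskip\noindent{\bf Remark:} For these $\ell$, Lemma~\ref{lem:means} also
gives $\delta_r\le K\sqrt{\eps n}\,\|A-C\|/n_r$ in the original scale. With
$K=O(\sqrt k)$, this is the limiting accuracy of the centers obtained
in~\cite[Theorem~5.5]{KK10}.

\section{Elementary Seeding}\label{sec:seed}

The value $K=ck$ of~\cite{KK10} leaves room for an approximation ratio
$\alpha=O(k)$. Such a ratio is easy to achieve directly. We pick dense,
well-separated balls in order of increasing radius, an idea from the facility
location algorithm of Mettu and Plaxton~\cite{MP03}.

\begin{lemma}\label{lem:greedy}
A greedy rule achieves $\alpha=200k$ for the $k$-means problem in polynomial
time.
\end{lemma}

\begin{proof}
Let $O_1,\ldots,O_k$ be an optimal clustering of the $n$ given points, with
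means $o_r$ and cost $\opt$. If $\opt=0$, we output the distinct points.
Otherwise, suppose for the moment that we know a number
$\lambda\in[\opt,2\,\opt]$. For $j=n,n-1,\ldots,1$, set
$\rho_j=\sqrt{2\lambda/j}$ and scan the points. Open a center at a point $p$ if
more than $j/2$ points lie within $2\rho_j$ of $p$ and no open center lies
within $6\rho_j$ of $p$.

By Markov's inequality, fewer than $j/2$ points are farther than $\rho_j$ from
their own mean. So a center opened at stage $j$ is within $3\rho_j$ of some
$o_r$, to which we charge it. A center opened later, at a stage $j'\le j$, is
more than $6\rho_{j'}\ge3\rho_j+3\rho_{j'}$ away from it, and so is charged to
a different mean. Hence at most $k$ centers are opened.

At stage $j=|O_r|$, more than $j/2$ points are within $\rho_j$ of $o_r$, and
each of them passes the first test. After this stage some center is therefore
within $7\rho_j$ of $o_r$. Serving $O_r$ from this center instead of from its
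mean adds at most $j(7\rho_j)^2=98\lambda$ to the cost. The total cost is at
most $(1+196k)\,\opt$.

Finally, if $D$ is the largest diameter of an $O_r$, then
$D^2/2\le\opt\le nD^2$, so $\lambda=\lceil\opt/D^2\rceil D^2$ is a valid
choice. We try all $\lambda=h|p-q|^2$, where $p\ne q$ are input points and
$h\in\{1,\ldots,n\}$, and keep the cheapest outcome with at most $k$ centers.
Arbitrary centers are added if there are fewer than $k$.
\end{proof}

Since $12(2+\sqrt{200k})\sqrt k\le200k$, Theorem~\ref{thm:main} and
Lemma~\ref{lem:greedy} prove the theorem of Kumar and Kannan for every
$c\ge200$. The only outside result used is that the SVD yields a best rank $k$
approximation.

\section{Separation of the Means}\label{sec:sep}

We end by showing that~(\ref{eq:sep}) has to be read as part of the theorem,
here as well as in~\cite{KK10}.

\begin{claim}
Let $k=3$ and $K\ge1$. If (\ref{eq:sep}) is not required, then no algorithm
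given $A$, $k$ and $\eps$ can guarantee $O(k^2\eps n)$ errors for every
clustering with $|G|\ge(1-\eps)n$.
\end{claim}

\begin{proof}
On the real line, place $h$ points at $0$, $h$ points at $1$, and one point at
each of $L=2K\sqrt h+3$ and $L+1/(2K)$. Let the first clustering consist of the
zeros, the ones, and the two far points together. Then $\|A-C\|\le1/(2K)$,
every $\Delta_{rs}$ is at most $1$, and all points are good. Let the second
clustering merge the zeros with the ones, and make each far point a cluster of
its own. Then every $\Delta_{rs}$ is at most $2K\sqrt h$, and all points except
the two far ones are good. Both clusterings qualify with $\eps n=2$. They
disagree on at least $h$ points, so any output makes at least $h/2$ errors on
one of them, and $h$ is arbitrary.
\end{proof}

\end{document}
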